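\documentclass[a4paper]{amsart}

\title{Counting rows first: the Assouad dimension of self-affine carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A78; Secondary 28A80, 30L10}
\keywords{Assouad dimension, conformal Assouad dimension, Bedford-McMullen carpets, Lalley-Gatzouras carpets}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\diam}{diam}
\newcommand{\Cdim}{\mathcal{C}\mathrm{dim}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
We give a short proof of Mackay's formula for the Assouad dimension of
Bedford-McMullen and Lalley-Gatzouras carpets. Both bounds come from one count,
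with no tangents, measures or division into cases. The same count gives an
elementary proof of his dichotomy for conformal Assouad dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The carpets of Bedford~\cite{Bed} and McMullen~\cite{McM}, and the more general
ones of Lalley and Gatzouras~\cite{LG}, are the basic examples of self-affine
sets. Mackay~\cite{Mac} found their Assouad dimension and their conformal
Assouad dimension. This note gives simpler, self-contained proofs of all four
of his theorems.

Fix integers $n>m\geq 2$ and a non-empty set
$A\subset\{0,\ldots,n-1\}\times\{0,\ldots,m-1\}$. The associated
Bedford-McMullen carpet is
\[
 S=\bigg\{\sum_{i\geq1}\big(x_in^{-i},\,y_im^{-i}\big):
 (x_i,y_i)\in A\text{ for all }i\bigg\}.
\]
Write $s$ for the number of non-empty rows of $A$, and $t$ for the largest
number of elements in one row.

\begin{theorem}[Mackay]\label{thm-main}
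We have $\dim_A(S)=\log_m(s)+\log_n(t)$.
\end{theorem}

The conformal Assouad dimension $\Cdim_A(S)$ is the infimum of the Assouad
dimensions of the quasi-symmetric images of $S$.

\begin{theorem}[Mackay]\label{thm-cdim}
If $s<m$ and $t<n$, then $\Cdim_A(S)=0$. In all other cases
$\Cdim_A(S)=\dim_A(S)$.
\end{theorem}

For example, take $n=4$ and $A=\{(0,0),(1,0),(3,0),(2,1)\}$. With $m=2$ the
Assouad dimension is $1+\log_4(3)$, and no quasi-symmetric map lowers it.
With $m=3$ it is $\log_3(2)+\log_4(3)$, and it can be made arbitrarily small.

In a Lalley-Gatzouras carpet the $i$th row has height $b_i$ and holds
rectangles of widths $a_{ij}<b_i$. (The full definition is in
Section~\ref{sec-lg}.) Define $\beta_y$ by $\sum_i b_i^{\beta_y}=1$, and let
$\beta_x$ be the largest, over all rows $i$, of the solutions $\beta$ of
$\sum_j a_{ij}^{\beta}=1$. Both numbers lie in $[0,1]$.

\begin{theorem}[Mackay]\label{thm-main-lg}
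A Lalley-Gatzouras carpet $S$ has $\dim_A(S)=\beta_x+\beta_y$.
\end{theorem}

\begin{theorem}[Mackay]\label{thm-cdim-lg}
For such a carpet, $\Cdim_A(S)=0$ if $\beta_x<1$ and $\beta_y<1$. In all other
cases $\Cdim_A(S)=\dim_A(S)$.
\end{theorem}

Mackay's upper bounds count the approximate squares of \cite{McM,LG} inside a
larger one. There are two cases, depending on how the horizontal and vertical
levels interlace, and for Theorem~\ref{thm-main-lg} he also needs the Minkowski
dimension theorem of~\cite{LG}. His lower bounds pass to a weak tangent.
Fraser and Howroyd~\cite{FH} replaced the covering argument by an estimate for
a Bernoulli measure, and kept the tangent; see the survey~\cite{Fra}, and
\cite{DFSU,How} for Lalley-Gatzouras sponges. Fraser and Yu's computation of
the Assouad spectrum~\cite{FY} gives the lower bound in
Theorem~\ref{thm-main} without tangents. The work closest in spirit to ours is
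that of Fraser and Rutar~\cite{FR}, who express the dimension of more general,
overlapping carpets through the projection and the symbolic fibers. They use
weak tangents and a uniformity theorem for the fibers.

We too use approximate squares, but we choose all the vertical digits before
any horizontal one. The carpet contracts faster horizontally, so each
horizontal digit is then chosen from a row that is already known. The count
becomes a product of two one-dimensional counts, however the levels interlace.
The lower bound is the case of equality. It is reached by following the
fullest row, as Mackay does, and a finite grid of points takes the place of
his tangent.

Section~\ref{sec-prelim} states the two resulting estimates, and
Section~\ref{sec-dima} proves Theorem~\ref{thm-main}. In Section~\ref{sec-cdim}
the same estimates give Theorem~\ref{thm-cdim}. The proof in \cite{Mac} takes
tangents of quasi-symmetric maps and quotes Pansu's minimality
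theorem~\cite{Pan}; here H\"older's inequality on the grid is enough. The
simplification is greatest in Section~\ref{sec-lg}, where the only additional
tool needed for Theorems~\ref{thm-main-lg} and~\ref{thm-cdim-lg} is the
classical stopping argument of Moran~\cite{Mor}, which we include.

\section{Preliminary results}\label{sec-prelim}

A set is \emph{$r$-separated} if its distinct points are at distance at least
$r$. The \emph{Assouad dimension} $\dim_A(X)$ of a metric space is the infimum
of those $q\geq 0$ for which there is a constant $C$ such that, whenever
$0<r\leq R$, every $r$-separated subset of $X$ of diameter at most $R$ has at
most $C(R/r)^q$ points. This is the packing form of the usual definition by
covers.

We give $\R^2$ the maximum norm. Intervals are closed, and $|I|$ is the length
of $I$. We write $u\lesssim v$ if $u\leq Cv$ for a constant $C$ independent of
scales and locations.

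The two estimates concern a set $S\subset[0,1]^2$ and exponents
$\beta_x,\beta_y\in[0,1]$.

\begin{itemize}
\item[(C)] \emph{Covers.} For intervals $U,V$ with $0<r\leq|U|,|V|\leq1$, the
set $S\cap(U\times V)$ is covered by rectangles $I\times J$ with sides at most
$r$. There are $\lesssim(|V|/r)^{\beta_y}$ intervals $J$, and each is paired
with $\lesssim(|U|/r)^{\beta_x}$ intervals $I$.

\item[(G)] \emph{Grids.} There are scales $r<R$, with $R/r$ arbitrarily large,
and $3r$-separated sets $E,F\subset\R$ of diameter at most $R$, such that
\[
 \#E\gtrsim(R/r)^{\beta_x},\qquad \#F\gtrsim(R/r)^{\beta_y},
\]
and every point of $E\times F$ is within distance $r$ of $S$.
\end{itemize}

\begin{proposition}\label{prop-dim}
If \textup{(C)} and \textup{(G)} hold, then $\dim_A(S)=\beta_x+\beta_y$.
\end{proposition}

\begin{proof}
A rectangle with sides at most $r$ holds at most four $r$-separated points, so
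(C) with $|U|=|V|=\min(R,1)$ gives the upper bound. For the lower bound, move
each point of $E\times F$ by at most $r$ into $S$. The resulting set
$P\subset S$ is $r$-separated, has diameter at most $3R$, and has
$\gtrsim(R/r)^{\beta_x+\beta_y}$ points.
\end{proof}

\section{Assouad dimension}\label{sec-dima}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We check (C) and (G) with $\beta_x=\log_n(t)$ and $\beta_y=\log_m(s)$.

\smallskip\noindent\textbf{Covers.}
Let $k,k',l,l'$ be the least non-negative integers with
\[
 m^{-k}\leq r,\qquad m^{-k'}\leq|V|,\qquad n^{-l}\leq r,\qquad n^{-l'}\leq|U|.
\]
The digits $x_1,\ldots,x_l$ and $y_1,\ldots,y_k$ of a point of
$S\cap(U\times V)$ place it in a rectangle $I\times J$ with sides at most $r$.
Since $V$ meets at most $m+2$ of the $m$-adic intervals of length $m^{-k'}$,
there are at most $(m+2)s^{k-k'}\lesssim(|V|/r)^{\beta_y}$ choices for
$y_1,\ldots,y_k$. As $l\leq k$, such a choice fixes the row of each of
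$x_1,\ldots,x_l$. In the same way, this leaves at most
$(n+2)t^{l-l'}\lesssim(|U|/r)^{\beta_x}$ choices for these digits.

\smallskip\noindent\textbf{Grids.}
Take $(x_*,y_*)\in A$ in a row with $t$ elements. For large $k$ put $R=m^{-k}$
and $r=n^{-k}$, so that $R/r\to\infty$. Starting from the constant digit
sequences $x_i=x_*$ and $y_i=y_*$,
\begin{itemize}
\item let $x_i$ range over the row $y_*$ whenever $3r\leq n^{-i}\leq R/n$;
\item let $y_i$ range over the non-empty rows whenever $3r\leq m^{-i}\leq R/m$.
\end{itemize}
Let $E$ and $F$ be the resulting sets of numbers $\sum x_in^{-i}$ and
$\sum y_im^{-i}$. They are $3r$-separated and have diameter at most $R$. The
numbers of free digits are $\log_n(R/r)+O(1)$ and $\log_m(R/r)+O(1)$, so $E$
and $F$ have the required sizes. Any point of $E\times F$ has $y_i=y_*$, and
hence $(x_i,y_i)\in A$, for $i\leq k$. Changing the digits $x_i$ with $i>k$
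moves it into $S$, by a distance of at most $n^{-k}=r$.
\end{proof}

\section{Conformal Assouad dimension}\label{sec-cdim}

A homeomorphism $f:X\to Y$ of metric spaces is \emph{quasi-symmetric} if there
is a homeomorphism $\eta$ of $[0,\infty)$ such that
\[
 d(z,z')\leq\tau\,d(z,z'')\quad\text{implies}\quad
 d(f(z),f(z'))\leq\eta(\tau)\,d(f(z),f(z'')).
\]

We need one more feature of the grids above. If $t=n$, then $E$ is an
arithmetic progression with difference less than $3nr$, and similarly for $F$
if $s=m$. Thus they satisfy the following.
\begin{itemize}
\item[(G$'$)] If $\beta_x=1$, then consecutive points of $E$ are $\lesssim r$
apart. The same holds for $F$ if $\beta_y=1$.
\end{itemize}
Theorem~\ref{thm-cdim} is therefore a special case of the next proposition.

\begin{proposition}\label{prop-cdim}
Suppose \textup{(C)}, \textup{(G)} and \textup{(G$'$)} hold. If $\beta_x<1$ and
$\beta_y<1$, then $\Cdim_A(S)=0$. Otherwise $\Cdim_A(S)=\beta_x+\beta_y$.
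\end{proposition}

As in \cite{Mac}, the first half goes through uniform disconnectedness, which
we read off from (C). (For a proof by analyzing gaps, valid for sponges,
see~\cite{ZZ}.) The passage from there to an ultrametric is standard
\cite{DS,Tys}. The second half is a finite form of the length-volume argument
of~\cite{Pan}, related to the discrete modulus estimates of~\cite{KL,Car}.

\begin{proof}
Put $\alpha=\beta_x+\beta_y=\dim_A(S)$.

\smallskip\noindent\textbf{Case 1:} $\beta_x<1$ and $\beta_y<1$.
An \emph{$r$-chain} is a finite sequence in $S$ with steps of length at most
$r$. We claim that every $r$-chain has diameter $\lesssim r$. We may assume
$r\leq1$. Let $U\times V$ be the smallest rectangle containing the chain, with
any side shorter than $r$ enlarged to length $r$, and write $|U|=ur$,
$|V|=vr$. Apply (C). After being lengthened by $r$ at both ends, the intervals
$J$ cover $V$ and the intervals $I$ cover $U$. Hence
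\[
 v\lesssim v^{\beta_y}\qquad\text{and}\qquad u\lesssim u^{\beta_x}v^{\beta_y}.
\]
The first inequality bounds $v$, and the second then bounds $u$. This proves
the claim.

Let $d'(z,z')$ be the infimum of those $r$ for which an $r$-chain joins $z$ to
$z'$. The claim gives $d'(z,z')\leq|z-z'|\lesssim d'(z,z')$, and concatenating
chains shows that $d'$ is an ultrametric. So $(d')^p$ is a metric for every
$p>0$. The identity map from $S$ to $(S,(d')^p)$ is quasi-symmetric, and its
image has Assouad dimension $\alpha/p$. Let $p\to\infty$.

\smallskip\noindent\textbf{Case 2:} $\beta_x=1$ or $\beta_y=1$.
From here on we use only (G) and (G$'$), which are symmetric in the two
coordinates, so assume $\beta_x=1$. Suppose that $f:S\to Y$ is quasi-symmetric
and $\dim_A(Y)<q<\alpha$. Constants may now depend on $f$ and $q$.

Take a grid with $N=R/r$ large, and let $P\subset S$ be as in
Proposition~\ref{prop-dim}. The sets $E\times\{y\}$, for $y\in F$, divide $P$
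into $\gtrsim N^{\alpha-1}$ \emph{lines}, each ordered like $E$. As $\#E$ is
comparable to $N$, the two ends of a line are $\gtrsim R$ apart. By (G$'$), its
steps have length $\lesssim r$. Rescale $Y$ so that $\diam f(P)=1$; this affects
neither $\eta$ nor the constant in the definition of $\dim_A(Y)$. For $z\in P$
with successor $z^+$ on its line, put $\rho(z)=d(f(z),f(z^+))$, and put
$\rho=0$ at the last point of each line. We estimate $\sum_P\rho^\alpha$ from
both sides.

Let $z_0,z_1$ be the ends of a line. Every $z\in P$ has
$|z_0-z|\leq3R\lesssim|z_0-z_1|$, so
$d(f(z_0),f(z))\lesssim d(f(z_0),f(z_1))$. Therefore
$d(f(z_0),f(z_1))\gtrsim1$, and the sum of $\rho$ along the line is $\gtrsim1$.
Since $\alpha\geq1$, H\"older's inequality on each line gives
\begin{equation}\label{eq-lower}
 \sum_{z\in P}\rho(z)^\alpha\gtrsim N^{\alpha-1}\cdot N^{1-\alpha}=1.
\end{equation}

On the other hand, each $z\in P$ is at distance $\gtrsim R$ from one end of its
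line, so $\epsilon:=\max\rho\leq\eta(C/N)$ for a constant $C$. For any other
point $z'\in P$ we have $|z-z^+|\lesssim r\leq|z-z'|$, so
$\rho(z)\lesssim d(f(z),f(z'))$. Thus, for $0<\delta\leq1$, the points with
$\rho>\delta$ have $c\delta$-separated images, for a constant $c\in(0,1]$.
Since $q>\dim_A(Y)$, there are $\lesssim\delta^{-q}$ such points. Grouping the
values of $\rho$ dyadically,
\[
 \sum_{z\in P}\rho(z)^\alpha
 \lesssim\sum_{j\geq0}(2^{-j}\epsilon)^{\alpha-q}
 \lesssim\eta(C/N)^{\alpha-q}.
\]
This tends to zero as $N\to\infty$, contradicting \eqref{eq-lower}.
\end{proof}

\section{Lalley-Gatzouras carpets}\label{sec-lg}

A Lalley-Gatzouras carpet $S$ is the attractor of finitely many maps
\[
 (x,y)\mapsto\big(X_{ij}(x),Y_i(y)\big)=(a_{ij}x+c_{ij},\ b_iy+d_i),
 \qquad 0<a_{ij}<b_i<1.
\]
The intervals $Y_i[0,1]$ lie in $[0,1]$ and have disjoint interiors. For each
fixed row $i$, the same holds for the intervals $X_{ij}[0,1]$. Every sequence
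of pairs $(i_1,j_1),(i_2,j_2),\ldots$ is the \emph{address} of a point of $S$,
and every point of $S$ has an address. For all $l,k\geq0$, the coordinates of
this point lie in
\[
 X_{i_1j_1}\circ\cdots\circ X_{i_lj_l}[0,1]
 \qquad\text{and}\qquad
 Y_{i_1}\circ\cdots\circ Y_{i_k}[0,1].
\]

The intervals of the second kind form a tree $\cY$ with root $[0,1]$. For each
fixed sequence of rows $\omega=(i_1,i_2,\ldots)$, those of the first kind form
a tree $\cX_\omega$. Choose a row $i_*$ with $\sum_ja_{i_*j}^{\beta_x}=1$, and
write $\cX_*$ for the tree of the constant sequence $i_*$.

Let $\cT$ be any of these trees. Put $\beta=\beta_y$ if $\cT=\cY$, and
$\beta=\beta_x$ otherwise. By the definition of these exponents, every
$I\in\cT$ satisfies
\begin{equation}\label{eq-children}
 \sum_{I'\text{ child of }I}|I'|^\beta\leq|I|^\beta,
 \qquad\text{with equality in }\cY\text{ and }\cX_*.
\end{equation}
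For $0<r\leq1$, let $\cT(r)$ consist of the first interval of length at most
$r$ on each branch. These intervals have disjoint interiors and lengths in
$(\lambda r,r]$, where $\lambda=\min a_{ij}$. The following lemma replaces the
counting of digits.

\begin{lemma}\label{lem-tree}
Let $0<r\leq R\leq1$. An interval of length $R$ meets $\lesssim(R/r)^\beta$
members of $\cT(r)$. If $\cT$ is $\cY$ or $\cX_*$, each member of $\cT(R)$
contains $\gtrsim(R/r)^\beta$ members of $\cT(r)$. The constants depend only
on $\lambda$.
\end{lemma}

\begin{proof}
For $I\in\cT(R)$, iterating \eqref{eq-children} shows that the members $I'$ of
$\cT(r)$ inside $I$ satisfy $\sum|I'|^\beta\leq|I|^\beta$, with equality in
$\cY$ and $\cX_*$. So there are at most $(R/\lambda r)^\beta$ of them, and at
least $(\lambda R/r)^\beta$ in the case of equality. Finally, an interval of
length $R$ meets at most $3/\lambda$ members of $\cT(R)$.
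\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main-lg} and~\ref{thm-cdim-lg}]
By Propositions~\ref{prop-dim} and~\ref{prop-cdim}, it suffices to check (C),
(G) and (G$'$).

\smallskip\noindent\textbf{Covers.}
By Lemma~\ref{lem-tree}, $V$ meets $\lesssim(|V|/r)^{\beta_y}$ intervals
$J\in\cY(r)$. Fix one, given by the rows $i_1,\ldots,i_k$, and extend these
rows to any sequence $\omega$. Since $a_{ij}<b_i$, all intervals at level $k$
of $\cX_\omega$ have length at most $|J|\leq r$. Hence $\cX_\omega(r)$ depends
only on $i_1,\ldots,i_k$, and every point whose address begins with these rows
lies in $I\times J$ for some $I\in\cX_\omega(r)$. By the lemma again,
$\lesssim(|U|/r)^{\beta_x}$ of these intervals $I$ meet $U$.

\smallskip\noindent\textbf{Grids.}
Put $R=b_{i_*}^k$ and $r=(\max_ja_{i_*j})^k$, so that $R/r\to\infty$ with $k$.
Let $J_0=Y_{i_*}^k[0,1]\in\cY(R)$, and take any $I_0\in\cX_*(R)$. By
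Lemma~\ref{lem-tree}, there are $\gtrsim(R/r)^{\beta_x}$ intervals
$I\in\cX_*(r)$ inside $I_0$, and $\gtrsim(R/r)^{\beta_y}$ intervals
$J\in\cY(r)$ inside $J_0$. Each $I$ has level at most $k$, and the first $k$
rows of each $J$ equal $i_*$. So some address passes through both $I$ and $J$,
and every rectangle $I\times J$ meets $S$.

Let $L=\lceil3/\lambda\rceil$. List the intervals $I$ from left to right, and
let $E$ consist of the left endpoints of every $L$th one, starting with the
first. Form $F$ from the intervals $J$ in the same way. These sets are
$3r$-separated, and (G) follows. If $\beta_x=1$, equality in
\eqref{eq-children} means that the intervals $I$ tile $I_0$, so consecutive
points of $E$ are at most $Lr$ apart. The same applies to $F$ if $\beta_y=1$,
which gives (G$'$).
\end{proof}

\end{document}
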